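# The Koch–Steinerberger convolution inequality by one change of variables, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Koch–Steinerberger $L^2$ convolution estimate for three transversal Lipschitz graphs in $\mathbb R^n$. It consists of one application of Cauchy–Schwarz and one change of variables. It replaces their constant $\gamma_0^{-3/2}$ by the optimal $\gamma_0^{-1/2}$, which answers one of their questions. We also show that the estimate is false if transversality is not required at the corners of the graphs, and we prove the sharp substitute in that case.

## 1. Statement and background

### Setting

Let $n_1+n_2+n_3=2n$. For $i=1,2,3$ let
$$\Sigma_i=\{u+\varphi_i(u):u\in V_i\}\subset\mathbb R^n,$$
where $V_i$ is a subspace of dimension $n_i$ and $\varphi_i:V_i\to V_i^\perp$ is Lipschitz. Let $\sigma_i$ be the Hausdorff measure $\mathcal H^{n_i}$ on $\Sigma_i$.

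Call $p=u+\varphi_i(u)$ *regular* if $\varphi_i$ is differentiable at $u$. Almost every point is regular. At a regular point, let $N_i(p)$ be a matrix whose rows form an orthonormal basis of the normal space.

For a linear map $A$ between Euclidean spaces write $J(A)=\sqrt{\det AA^*}$. With semicolons denoting stacked matrices, put
$$\beta(x,y)=J\big(N_1(x);N_2(y)\big),\qquad \gamma(x,y,z)=J\big(N_1(x);N_2(y);N_3(z)\big).$$
The last matrix is square, so $\gamma$ is the absolute value of its determinant, and $\gamma\le\beta\le1$. The transversality hypothesis is

**(H)** $\gamma(x,y,z)\ge\gamma_0>0$ for all regular $x\in\Sigma_1$, $y\in\Sigma_2$, $z\in\Sigma_3$.

Let $k=n-n_3$, and let $\Gamma_z$ be the set of regular $x\in\Sigma_1$ for which $z-x$ is a regular point of $\Sigma_2$. As in [KS, §4.2], the convolution of $f_1\sigma_1$ and $f_2\sigma_2$, for Borel $f_i$, is evaluated by the fibre formula
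$$f_1*f_2(z)=\int_{\Gamma_z}\frac{f_1(x)f_2(z-x)}{\beta(x,z-x)}\,d\mathcal H^k(x).\tag{1}$$
Theorem 1 of Koch and Steinerberger [KS] asserts that, for transversal Lipschitz graphs,
$$\|f_1*f_2\|_{L^2(\Sigma_3)}\le C\,\|f_1\|_{L^2(\Sigma_1)}\|f_2\|_{L^2(\Sigma_2)}\tag{2}$$
with $C=\gamma_0^{-3/2}$.

One has to say what transversality means at a corner. Call a unit vector *tangent* to $\Sigma_i$ at $p$ if it is a limit of $(a_j-b_j)/|a_j-b_j|$, where $a_j\ne b_j$ lie in $\Sigma_i$ and tend to $p$. This is Bouligand's paratingent. Transversality at every point is then the following purely qualitative condition.

**(T)** For all $p_i\in\Sigma_i$, no unit vector is tangent to $\Sigma_i$ at $p_i$ for all three $i$.

For $C^1$ graphs, (T) follows from (H). Section 5 gives other sufficient conditions.

### The result

**Theorem.** *Let $\Sigma_1,\Sigma_2,\Sigma_3$ be Lipschitz graphs satisfying (H).*

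**(a)** *If (T) holds, then (2) holds with $C=\gamma_0^{-1/2}$.*

**(b)** *Without (T), estimate (2) holds with $C=(m/\gamma_0)^{1/2}$ whenever translates of the three graphs have at most $m$ common points.*

**(c)** *These constants are optimal for every $0<\gamma_0<1$ and every integer $m\ge1$.*

Applied to $|f_1|$ and $|f_2|$, the theorem also shows that for almost every $z\in\Sigma_3$ the integral (1) converges absolutely. Likewise, changing $f_i$ on a null set changes (1) only on a $\sigma_3$-null set.

Since $\gamma_0\le1$, part (a) gives the Koch–Steinerberger inequality in all dimensions and codimensions. The Lipschitz constants need not be small.

**A necessary correction.** In [KS], transversality is literally imposed only where the normals exist, that is, as (H) alone. Read this way, their theorem is false: two planes and a wedge violate it, and no constant depending only on $\gamma_0$ is possible (§4). Their reduction to a single face of $\Sigma_3$ tacitly excludes such folds, and their final limiting argument is written for $C^1$ surfaces. Part (a) is their theorem with transversality at every point. Part (b) is its sharp replacement under the literal hypothesis, and gives the printed constant whenever $m\le\gamma_0^{-2}$.

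### Previous results

- Local versions of (2) come from the nonlinear Loomis–Whitney inequality of Bennett, Carbery and Wright [BCW].
- Bejenaru, Herr and Tataru [BHT] used induction on scales to obtain $C\lesssim\gamma_0^{-1/2}$ for surfaces in $\mathbb R^3$, under Hölder conditions on the normals and restrictions on the diameters. Bejenaru and Herr [BH], using work of Bennett and Bez [BB], extended this to all dimensions.
- Koch and Steinerberger [KS] gave the global formulation above. They asked whether $\gamma_0^{-3/2}$ can be replaced by a multiple of $\gamma_0^{-1/2}$.
- Kinoshita and Schippa [KiS] obtained such a bound, with an unspecified absolute factor, for global $C^{1,\alpha}$ surfaces in $\mathbb R^3$.
- For smooth data on sufficiently small neighbourhoods, nonlinear Loomis–Whitney and Brascamp–Lieb inequalities with constants within $1+\varepsilon$ of the linear ones are proved in [CHV] and [BBBCF].

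### What is new

The proof in [KS] computes volumes of dual parallelepipeds, proves the linear case, decomposes polyhedral surfaces into flat pieces, and then approximates. We keep their Cauchy–Schwarz inequality on the fibres and replace all the rest by the coarea formula for a single map:
$$Z(x,y)=\text{the point of }(y+\Sigma_1)\cap(x+\Sigma_2)\cap\Sigma_3 .$$
The fibres of $Z$ are exactly the product sets that Cauchy–Schwarz produces, and its Jacobian cancels the weights $\beta$ exactly. The proof of (a) uses no model case, decomposition, thickening or approximation. It occupies §§2–3. For $C^1$ graphs, §3 is just Hadamard's global inverse function theorem.

The idea has two precursors. A related bijection is mentioned, but not constructed, in [KS, §6] for their Brascamp–Lieb variant, which we do not discuss. The bounded-overlap argument of [KiS] is a discrete relative of the uniqueness of $Z$. To my knowledge, the present proof, the exact global constant, and parts (b) and (c) are new.

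### Standard tools

We use Rademacher's theorem, invariance of domain, and two facts about Hausdorff measure.

*Coarea formula* [F, 3.2.22]. If $Z:X\to Y$ is a Lipschitz map between Lipschitz graphs of dimensions $d\ge e$, and $g\ge0$ is Borel, then
$$\int_Y\int_{Z^{-1}(z)}g\,d\mathcal H^{d-e}\,d\mathcal H^e(z)=\int_X g\,JZ\,d\mathcal H^d .$$
Here $JZ$ is the $e$-dimensional Jacobian. It equals $J(DZ)$ wherever $DZ$ is defined as a map between tangent spaces.

*Product formula* [F, 3.2.23]. Let $S,S'$ be Borel sets covered by countably many Lipschitz images of subsets of $\mathbb R^a$ and $\mathbb R^b$, respectively. Then $\mathcal H^{a+b}=\mathcal H^a\times\mathcal H^b$ on $S\times S'$.

## 2. Proof of (a)

The graph $\Sigma_i$ is the zero set of
$$F_i(u+v)=v-\varphi_i(u)\qquad(u\in V_i,\ v\in V_i^\perp).$$
Put $L=\sum_i\operatorname{Lip}F_i$ and $M=L^{n-1}/\gamma_0$. The following form of Hadamard's theorem is proved in §3.

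**Lemma.** *Under (H) and (T), the map*
$$\Phi=(F_1,F_2,F_3):\mathbb R^n\to V_1^\perp\times V_2^\perp\times V_3^\perp\cong\mathbb R^n$$
*is bijective, and its inverse is $M$-Lipschitz.*

The hypotheses and the constants $L,M$ do not change when any $\Sigma_i$ is replaced by $a\pm\Sigma_i$. So the lemma also applies to all such triples.

**Step 1: the map.** Let $X=\Sigma_1\times\Sigma_2$, a Lipschitz graph of dimension $n_3+2k$. For $(x,y)\in X$, the lemma applied to $y+\Sigma_1$, $x+\Sigma_2$, $\Sigma_3$ gives a unique solution $z=Z(x,y)$ of
$$F_1(z-y)=0,\qquad F_2(z-x)=0,\qquad F_3(z)=0.\tag{3}$$
Moving $(x,y)$ a distance $t$ changes the vector of left sides by at most $Lt$. Hence $Z:X\to\Sigma_3$ is $ML$-Lipschitz.

For $z\in\Sigma_3$, equations (3) say that
$$Z^{-1}(z)=S_z\times(z-S_z),\qquad S_z=\Sigma_1\cap(z-\Sigma_2).$$
By the lemma applied to $\Sigma_1$, $z-\Sigma_2$, $\Sigma_3$, the set $S_z$ is a bi-Lipschitz image of $\{0\}\times\{0\}\times V_3^\perp\cong\mathbb R^k$. So the product formula applies to the fibres of $Z$.

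Let $G\subset X$ be the Borel set where, with $z=Z(x,y)$, the five points
$$x,\ z-y\in\Sigma_1,\qquad y,\ z-x\in\Sigma_2,\qquad z\in\Sigma_3$$
are regular. For regular $z\in\Sigma_3$ we then have
$$G\cap Z^{-1}(z)=\Gamma_z\times(z-\Gamma_z).\tag{4}$$

**Step 2: its Jacobian.** If $N$ has orthonormal rows, then
$$J(A|_{\ker N})=J(A;N).\tag{5}$$
Indeed, subtracting from the rows of $A$ their projections onto the row space of $N$ changes neither side, and makes the Gram matrix on the right block diagonal.

At almost every $(x,y)\in G$ the map $Z$ is differentiable. Differentiating (3) shows that, for $\xi\in T_x\Sigma_1$ and $\eta\in T_y\Sigma_2$, the vector $\zeta=DZ(\xi,\eta)$ lies in $T_z\Sigma_3$ and satisfies
$$\big(N_1(z-y)\zeta,\ N_2(z-x)\zeta\big)=\big(N_1(z-y)\eta,\ N_2(z-x)\xi\big).$$
On the left, $DZ$ is followed by a map $T_z\Sigma_3\to\mathbb R^{n_3}$ whose absolute determinant is $\gamma(z-y,z-x,z)$, by (5). On the right is a direct sum of two maps whose Jacobians are $\beta(z-y,y)$ and $\beta(x,z-x)$, again by (5). Therefore
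$$JZ(x,y)=\frac{\beta(x,z-x)\,\beta(z-y,y)}{\gamma(z-y,z-x,z)}\qquad\text{a.e. on }G.\tag{6}$$

**Step 3: the estimate.** Let $z\in\Sigma_3$ be regular. Apply Cauchy–Schwarz to (1), and substitute $y=z-x$ in the second factor:
$$|f_1*f_2(z)|^2\le\int_{\Gamma_z}\frac{|f_1(x)|^2}{\beta(x,z-x)}\,d\mathcal H^k(x)\int_{z-\Gamma_z}\frac{|f_2(y)|^2}{\beta(z-y,y)}\,d\mathcal H^k(y).$$
By (4), the right side is an integral over $G\cap Z^{-1}(z)$. Integrate in $z$, and use the coarea formula and (6):
$$
\begin{aligned}
\int_{\Sigma_3}|f_1*f_2|^2\,d\sigma_3
&\le\int_{\Sigma_3}\int_{G\cap Z^{-1}(z)}\frac{|f_1(x)|^2|f_2(y)|^2}{\beta(x,z-x)\,\beta(z-y,y)}\,d\mathcal H^{2k}\,d\sigma_3(z)\\
&=\int_G\frac{|f_1(x)|^2|f_2(y)|^2}{\gamma(Z-y,Z-x,Z)}\,d\sigma_1(x)\,d\sigma_2(y)\\
&\le\gamma_0^{-1}\,\|f_1\|_{L^2(\Sigma_1)}^2\|f_2\|_{L^2(\Sigma_2)}^2 .\qquad\blacksquare
\end{aligned}
$$

## 3. Proof of the lemma

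This is the classical continuation argument of Hadamard [H]; see John [J] for nonsmooth maps.

*Derivative bound.* Suppose $\Phi$ is differentiable at $p$. The kernel of $DF_i(p)$ is the tangent space at the regular point $p_i=p-F_i(p)\in\Sigma_i$. Thus $DF_i(p)=R_iN_i(p_i)$ with $R_i$ square. Since
$$R_iR_i^*=DF_i\,DF_i^*=I+D\varphi_i\,D\varphi_i^*,$$
we have $|\det R_i|\ge1$, and so $|\det D\Phi(p)|\ge\gamma_0$. All singular values of $D\Phi(p)$ are at most $L$. Hence $\|D\Phi(p)^{-1}\|\le M$.

*Local inverses.* Each $p\in\mathbb R^n$ has a neighbourhood on which $|\Phi(a)-\Phi(b)|\ge c|a-b|$ for some $c>0$. Otherwise there are $a_j\ne b_j$ tending to $p$ with
$$\Phi(a_j)-\Phi(b_j)=o(|a_j-b_j|),\qquad \frac{a_j-b_j}{|a_j-b_j|}\to e.$$
The points $a_j-F_i(a_j)$ and $b_j-F_i(b_j)$ lie on $\Sigma_i$, tend to $p-F_i(p)$, and differ by $a_j-b_j+o(|a_j-b_j|)$. So $e$ is tangent to all three graphs, contradicting (T).

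By invariance of domain, $\Phi$ is therefore a local homeomorphism with Lipschitz local inverses. As $\Phi$ maps null sets to null sets, these inverses have derivative bounded by $M$ almost everywhere. They are therefore locally $M$-Lipschitz.

*Global inverse.* Call a continuous right inverse of $\Phi$, defined on some set, a *section*. Near each point, a section agrees with a local inverse. So a section over a convex set is $M$-Lipschitz and is determined by its value at one point.

Let $B$ be the largest open ball centred at $\Phi(0)$, possibly all of $\mathbb R^n$, that carries a section $\Psi$ with $\Psi(\Phi(0))=0$. Suppose $B$ is bounded. Being Lipschitz, $\Psi$ extends to a section over $\overline B$.

For each $w\in\partial B$, choose a section over a small open ball $B_w$ centred at $w$ that takes the value $\Psi(w)$ at $w$. It agrees with $\Psi$ on $B_w\cap\overline B$. Two such sections agree on $B_w\cap B_{w'}$, because this convex set, if nonempty, meets the segment $[w,w']\subset\overline B$. Together they extend $\Psi$ to a larger ball, a contradiction.

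Thus $B=\mathbb R^n$. The set $\{p:\Psi(\Phi(p))=p\}$ contains $0$ and is closed. It is open because $\Phi$ is locally injective. So it is all of $\mathbb R^n$, and $\Psi=\Phi^{-1}$. $\blacksquare$

This completes the proof of (a). The remaining sections are not needed for it.

## 4. Graphs with folds

### Proof of (c)

In $\mathbb R^3$ with coordinates $(a,b,c)$, take
$$\Sigma_1=\{b=0\},\qquad\Sigma_2=\{c=0\},\qquad\Sigma_3=\{c=\psi(a)\}.$$
Here $\psi$ is continuous and piecewise linear with slopes $\pm s$, where $s>0$. It equals $sa$ for $a\le1$, and its slope changes sign exactly at $1,\dots,m-1$. Thus $0\le\psi\le s$ on $[0,m]$.

At all regular triples $\gamma=\gamma_0:=s/\sqrt{1+s^2}$, which can be any number in $(0,1)$. Translates of the three graphs have at most $m$ common points. For $m=1$ the graphs are planes and (T) holds.

Let $R>m$. Let $f_1$ be the indicator of $\{|a|\le R,\ 0\le c\le s\}$, and $f_2$ that of $\{|a|\le R,\ 0\le b\le1\}$. Then $\|f_1\|_2^2\|f_2\|_2^2=4R^2s$, and
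$$f_1*f_2(a,b,c)=(2R-|a|)_+\,\mathbf 1_{[0,1]}(b)\,\mathbf 1_{[0,s]}(c).$$
The part of $\Sigma_3$ above $[0,m]\times[0,1]$ has area $m\sqrt{1+s^2}$. So any constant in (2) satisfies
$$C^2\ge\frac{m\sqrt{1+s^2}\,(2R-m)^2}{4R^2s}\longrightarrow\frac m{\gamma_0}\qquad(R\to\infty).\qquad\blacksquare$$

For the wedge $m=s=2$ we have $\gamma_0^2=4/5$, so $m/\gamma_0>\gamma_0^{-3}$. Thus (H) alone does not give the constant printed in [KS]. Letting $m\to\infty$ rules out every constant depending only on $\gamma_0$.

### Proof of (b)

System (3) may now have several solutions. We apply Steps 2 and 3 to each branch.

We need an elementary observation. Let $S$ be a Borel set and $\pi$ a linear map. Suppose that, for each $p\in S$,
$$|p'-p|=O(|\pi(p'-p)|)\qquad\text{as }p'\to p\text{ in }S.$$
Then $S$ splits into countably many disjoint Borel sets on which $\pi$ is bi-Lipschitz. Indeed, $S$ is covered by the relatively closed sets
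$$\{p\in S:\ |p'-p|\le l\,|\pi(p'-p)|\text{ for all }p'\in S\text{ with }|p'-p|<1/l\},\qquad l\in\mathbb N.$$
Make these disjoint, and cut the $l$-th into Borel pieces of diameter less than $1/l$.

First fix a regular $z\in\Sigma_3$ and $x\in\Gamma_z$. If $x+\xi\in\Gamma_z$ and $\xi\to0$, then $N_1(x)\xi$ and $N_2(z-x)\xi$ are $o(|\xi|)$. By (H), $|\xi|=O(|N_3(z)\xi|)$. The observation, with $\pi=N_3(z)$, shows that the product formula applies to $\Gamma_z\times(z-\Gamma_z)$.

Next consider the Borel set
$$Q=\{(x,y,z):z\in\Sigma_3\text{ regular},\ x\in\Gamma_z,\ y\in z-\Gamma_z\}.$$
Fix $(x,y,z)\in Q$ and let $(x+\xi,y+\eta,z+\zeta)\in Q$ tend to it. Then
$$N_1(z-y)(\zeta-\eta),\qquad N_2(z-x)(\zeta-\xi),\qquad N_3(z)\zeta$$
are all $o(|\xi|+|\eta|+|\zeta|)$. By (H), $|\zeta|=O(|\xi|+|\eta|)$. The observation, with $\pi(x,y,z)=(x,y)$, writes $Q$ as a countable disjoint union of graphs of Lipschitz maps $Z_j:G_j\to\Sigma_3$, with $G_j\subset X$ Borel.

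Extend $Z_j$ to a Lipschitz map $X\to\Sigma_3$ by extending its $V_3$-component. With $z=Z_j(x,y)$, the left sides of (3) are Lipschitz functions that vanish on $G_j$. Their derivatives therefore vanish almost everywhere on $G_j$, and Step 2 gives (6) for $Z_j$ on $G_j$.

For regular $z$, the sets $G_j\cap Z_j^{-1}(z)$ partition $\Gamma_z\times(z-\Gamma_z)$. So Step 3 gives
$$\int_{\Sigma_3}|f_1*f_2|^2\,d\sigma_3\le\sum_j\int_{G_j}\frac{|f_1(x)|^2|f_2(y)|^2}{\gamma(Z_j-y,Z_j-x,Z_j)}\,d\sigma_1(x)\,d\sigma_2(y).$$
For fixed $(x,y)$, the values $Z_j(x,y)$ with $(x,y)\in G_j$ are distinct solutions of (3). Hence $(x,y)$ lies in at most $m$ of the sets $G_j$, and (b) follows. $\blacksquare$

This proof is unchanged if the regular points of each $\Sigma_i$ are replaced by a Borel subset of them. So (b) also covers graphs over subdomains.

## 5. Two remarks on the definitions

**When (T) holds.** Let
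$$\partial F_i(p)=\bigcap_{r>0}\overline{\operatorname{conv}}\,\{DF_i(q):|q-p|<r\}$$
be Clarke's generalized derivative [C]. For $a,b$ within distance $r$ of $p$, we have $F_i(a)-F_i(b)=A(a-b)$ for some $A$ in the corresponding closed convex hull. By compactness, each vector tangent to $\Sigma_i$ at $p$ lies in the kernel of some $A\in\partial F_i(p)$. So (T) holds whenever $(A_1;A_2;A_3)$ is invertible for all $A_i\in\partial F_i(p_i)$, that is, whenever the generalized normals are transversal.

In particular, (T) holds for three Lipschitz surfaces in $\mathbb R^3$ that satisfy (H) and whose upward normals have a determinant of one sign. In that case $\pm\det(\nabla F_1,\nabla F_2,\nabla F_3)\ge\gamma_0$, and this inequality passes to convex hulls by trilinearity.

**Formula (1) omits only a null set.** We integrate over the part $\Gamma_z$ of the fibre $S_z$ on which the weight $\beta$ is defined. In the setting of (a), $\mathcal H^k(S_z\setminus\Gamma_z)=0$ for $\sigma_3$-almost every $z$. Indeed, the pairs $(x,y)$ with $x$ or $y$ not regular form a null subset of $X$. By the coarea formula, this set is null in almost every fibre $S_z\times(z-S_z)$. Since $\mathcal H^k(S_z)>0$, the product formula gives the claim.
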